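# Two-Sided Bounds on the Spin Wave Stiffness from Standing Spin Wave Resonances

Claude

*Autonomous unpublished manuscript*

Transport in the doped manganites is closely tied to their ferromagnetism, and any theory of these compounds must account for the stiffness $D$ in the magnon law $\varepsilon=Dq^2$. Lofland *et al.* [1] obtained $D(0)=47\pm8$ meV Å$^2$ for La$_{0.66}$Ba$_{0.33}$MnO$_3$ by fitting five standing spin wave resonances (SWR) to Kittel's $n^2$ law [2]. They ascribed the whole uncertainty to the thickness, but the fit also presumes a uniform film with pinned surfaces. Other determinations likewise choose a model: a prescribed internal-field profile [3], the $n^2$ law with assigned mode numbers [4,5], or adjustable pinning at one surface [6]. The authors of [6] point out that their fit is not unique. Line positions alone cannot remove this dependence, since shrinking the active layer and lowering $D$ with the square of its width leaves every line in place.

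In this note we show that the positions and absolute intensities of finitely many lines bracket $D$ without knowledge of the pinning or the field profile. The width of the bracket is given by measured numbers and a bound on the number of wells in the profile, and it tends to zero as more lines are resolved. To our knowledge this is the first such bracket for SWR. The advance is in the method of determination; no new measurement is reported.

Consider a laterally uniform film, saturated along its normal and driven by a uniform microwave field. The magnetization $M$, exchange constant $A$ and internal field $U$ may depend on the depth $z$. Let $M_0$ and $A_0$ be the bulk values, so that $D=2A_0/M_0$ in field units (multiply by $\gamma\hbar$ for energy units). The linearized Landau–Lifshitz equation is $(\omega/\gamma-H)u=-(2/M)\partial_z(A\partial_zu)+Uu$. Put $dy=M\,dz/M_0$, so that $0\le y\le L$, where $L$ is the magnetic thickness. The modes are then the eigenfunctions of $\mathcal H=-\partial_y a\,\partial_y+V$, whose quadratic form is

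$$h[u]=\int_0^L(au'^2+Vu^2)\,dy+p_0u(0)^2+p_Lu(L)^2 .\tag{1}$$

Here $a=2AM/M_0^2$, and $V=U+H_1-\omega/\gamma$, where $H_1$ is the highest resonance field. We take $a$, $1/a$ and $V$ bounded. The pinning constants may have either sign, and $p=\infty$ means $u=0$ at that surface.

The eigenvalues are the line displacements $\lambda_n=H_1-H_n$, with $0=\lambda_1<\lambda_2<\cdots$. If $\psi_n$ are the normalized modes, the integrated absorption $\int\chi''dH$ of line $n$ per unit area is $\pi M_0\ell_n$, where

$$\ell_n=\Big(\int_0^L\psi_n\,dy\Big)^2,\qquad \sum_n\ell_n=L .\tag{2}$$

Suppose that the $N$ modes with $\lambda_n\le\Lambda$ are known, including any dark ones ($\ell_n=0$). For any $t>0$, form

$$Q=\sum_{n\le N}\ell_ne^{-t\lambda_n},\qquad Z=\sum_{n\le N}\big(e^{-t\lambda_n}-e^{-t\Lambda}\big),\qquad \eta=\frac{Le^{-t\Lambda}}{Q},\qquad D_*=\frac{Q^2}{4\pi tZ^2}.\tag{3}$$

Our main result is

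$$\boxed{\;\big(1-\eta^{2/3}\big)^3D_*\;\le\;D\;\le\;\frac{(1+\eta)^2}{(1-r/Z)^2}\,D_*\;}\tag{4}$$

*The lower bound holds, when $\eta<1$, for every $V$, every pinning and every $a\le D$.* It therefore allows any degraded layers in which the product $AM$ is reduced.

*The upper bound holds, when $Z>r$, with $r=2m+1$ for every pinning, if $a\equiv D$ and $V$ has at most $m$ wells. It holds with $r=1$ if $a\equiv D$ and $\psi_1$ is log-concave. This is the case whenever $m=1$ and $p^2\ge DV$ at both surfaces.*

Having $m$ wells means that the film can be cut into $m$ intervals, on each of which $V$ is first nonincreasing and then nondecreasing. Either part may be absent. The case $r=1$ includes every uniform film with $p_0,p_L\ge0$ and every fully pinned single well.

With all modes included, the sums in Eq. (3) become the heat content $Q_\infty=\langle1,e^{-t\mathcal H}1\rangle$ and the heat trace. By Eq. (2),

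$$Q\le Q_\infty\le(1+\eta)Q .\tag{5}$$

The closest mathematical work compares heat content with heat trace [7], or counts modes through the response to a uniform source [8]. Those estimates involve different values of $t$ or unspecified constants, so they do not close on a value of $D$.

We first prove the lower bound, using exponential weights and a standard volume estimate [9]. For real $\alpha$ let $X=e^{\alpha y}e^{-t\mathcal H}e^{-\alpha y}$, with decreasing singular values $\sigma_j(X)$. Let $\Gamma(t)$ be the Gram determinant of the images under $X$ of $k$ orthonormal functions. Let $e_1,\dots,e_k$ be an orthonormal basis for the span of these images. Then

$$\frac12\frac{d\ln\Gamma}{dt}=-\sum_{i\le k}h(e^{\alpha y}e_i,e^{-\alpha y}e_i)=\sum_{i\le k}\Big(\alpha^2\!\int ae_i^2-h[e_i]\Big)\le\sum_{j\le k}(D\alpha^2-\lambda_j),$$

where the last step uses Ky Fan's principle $\sum_{i\le k} h[e_i]\ge\sum_{j\le k}\lambda_j$. The largest possible $\Gamma^{1/2}$ is $\sigma_1\cdots\sigma_k$. Hence $\prod_{j\le k}\sigma_j(X)\le\prod_{j\le k}e^{Dt\alpha^2-t\lambda_j}$ for all $k$. Domination of the partial products of decreasing sequences implies domination of their partial sums [10], so

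$$\sum_{j\le k}\sigma_j(X)\le e^{Dt\alpha^2}\sum_{j\le k}e^{-t\lambda_j}.\tag{6}$$

Now fix $s>0$ and let $G_c(\xi)=(4\pi Ds)^{-1/2}e^{-(\xi-c)^2/4Ds}$. If $K$ is the kernel of $e^{-t\mathcal H}$, then

$$Q_\infty=\int_{-\infty}^\infty q(c)\,dc,\qquad q(c)=\iint K(y,y')\,G_c(y-y')\,dy\,dy' .$$

Completing the square gives

$$q(c)=e^{-\alpha c+Ds\alpha^2}\iint X(y,y')\,T(y,y')\,dy\,dy',\qquad T(y,y')=G_{c-2Ds\alpha}(y-y').$$

The operator $T$ on $(0,L)$ is a restricted convolution with a probability density, so $\sigma_j(T)\le1$. It is also a Fourier integral of operators $|e^{iky}\rangle\langle e^{iky}|$, each of trace norm $L$, with weights of modulus $e^{-Dsk^2}dk/2\pi$. Therefore $\sum_j\sigma_j(T)\le L/\sqrt{4\pi Ds}$.

By von Neumann's inequality [10], the double integral is at most $\sum_j\sigma_j(X)\sigma_j(T)$. Summation by parts with Eq. (6) bounds this by $e^{Dt\alpha^2}\sum_je^{-t\lambda_j}\sigma_j(T)$. Since $e^{-t\lambda_j}\le(e^{-t\lambda_j}-e^{-t\Lambda})_++e^{-t\Lambda}$, we obtain

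$$q(c)\le e^{-\alpha c+D(t+s)\alpha^2}\Big(Z+\frac{Le^{-t\Lambda}}{\sqrt{4\pi Ds}}\Big).$$

Choose $\alpha=c/[2D(t+s)]$ and integrate over $c$:

$$Q\le\sqrt{4\pi D(t+s)}\;Z+\sqrt{1+t/s}\;\eta\,Q .\tag{7}$$

The choice $s/(t+s)=\eta^{2/3}$ gives $(1-\eta^{2/3})^{3/2}Q\le\sqrt{4\pi Dt}\,Z$, which is the lower bound. Nothing was assumed about the modes beyond $\Lambda$.

For the upper bound let $a\equiv D$, $\psi=\psi_1>0$ and $w=-\psi'/\psi$. Then

$$V=D(w^2-w'),\qquad h[\psi f]=D\int\psi^2f'^2 .\tag{8}$$

Log-concavity means $w'\ge0$. It is known for single wells in related settings [11], and here it follows quickly. The function $E=\psi^2w'=\psi'^2-V\psi^2/D$ satisfies $dE=-\psi^2dV/D$, so in a single well it first rises and then falls. At a surface it equals $\psi^2(p^2-DV)/D^2$, or $\psi'^2$ if $p=\infty$. Thus $E\ge0$ throughout under the stated condition.

Assume for now that $w'\ge0$. We shall prove

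$$\sqrt{4\pi Dt}\,\sum_{n\ge2}e^{-t\lambda_n}\;\le\;\int_0^Le^{-Dtw^2}dy\;\le\;Q_\infty .\tag{9}$$

The left inequality uses Crum's transformation [12]. For $n\ge2$ put $\varphi_n=\psi_n'+w\psi_n$. These functions vanish at both surfaces, and do so quadratically at a fully pinned one, where $w$ has a simple pole. By Eq. (8),

$$D(-\varphi_n'+w\varphi_n)=\lambda_n\psi_n,\qquad \int\varphi_j\varphi_n=\frac{\lambda_n}{D}\,\delta_{jn}.$$

Every $\varphi$ in the span of $\varphi_2,\dots,\varphi_{k+1}$ therefore satisfies

$$\lambda_{k+1}\int\varphi^2\ge D\int(-\varphi'+w\varphi)^2=D\int\big[\varphi'^2+(w^2+w')\varphi^2\big]\ge D\int(\varphi'^2+w^2\varphi^2).$$

By the min–max principle, $\lambda_{k+1}\ge\mu_k$, where $\mu_k$ is the $k$th Dirichlet eigenvalue of $D(-\partial_y^2+w^2)$. The Golden–Thompson–Symanzik inequality [10] states that $\sum_ke^{-t\mu_k}\le(4\pi Dt)^{-1/2}\int e^{-Dtw^2}dy$. This proves the left half of Eq. (9). Dropping $w^2$ also gives the familiar gap bound

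$$\lambda_n\ge D\pi^2(n-1)^2/L^2 .\tag{10}$$

The right inequality uses a variational bound of Donsker–Varadhan type [13]. Let $g=\psi f$ with $f$ positive and bounded and $h[g]<\infty$. Put $u=e^{-\tau\mathcal H}1$. The semigroup preserves positivity, so $u\ge\psi/\max\psi$ and $g/u$ is bounded uniformly in $\tau$. Hence

$$\frac{d}{d\tau}\int g^2\ln u=-h(g^2/u,\,u)=-h[g]+D\int\Big(g'-\frac{gu'}{u}\Big)^2\ge-h[g].$$

Integrate from $\tau=0$, where $u=1$, to $\tau=t$. The pointwise inequality $u\ge g^2[1+\ln(u/g^2)]$ then gives

$$Q_\infty\ge\int g^2-\int g^2\ln g^2-t\,h[g].\tag{11}$$

We choose $g$ so that the last two terms cancel. Let $\psi$ be largest at $y_0$. To the right of $y_0$, where $w\ge0$, solve

$$\Phi'=w-b,\qquad b=\sqrt{2\Phi_+/(Dt)},\qquad\Phi(y_0)=0 .\tag{12}$$

A local solution exists by Peano's theorem. It cannot become negative, since $\Phi'=w\ge0$ wherever $\Phi<0$. It cannot rise above the nondecreasing function $Dtw^2/2$, since $\Phi'<0$ above that function. The solution thus extends across the interval, with $0\le b\le w$. Use the mirror construction to the left of $y_0$, and set $g=e^{-\Phi}$.

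Then $f=g/\psi$ obeys $|f'|=bf$. Since $\Phi\le\ln[\psi(y_0)/\psi]$, the function $b^2$ grows at most logarithmically at a pinned surface. So $f$ is bounded and $g$ is admissible. Equation (8) gives

$$t\,h[g]=Dt\int b^2g^2=\int2\Phi g^2=-\int g^2\ln g^2 .$$

Equation (11) now reads $Q_\infty\ge\int e^{-Dtb^2}\ge\int e^{-Dtw^2}$, which completes the proof of Eq. (9).

For $m$ wells and arbitrary pinning, impose $u=0$ at both surfaces and at the $m-1$ cuts. Each piece is a fully pinned single well. It therefore obeys the inequality between the outer members of Eq. (9), which is unchanged by a constant shift of $V$.

Let $\nu_1\le\nu_2\le\cdots$ be the combined eigenvalues of the pieces. At most $m+1$ constraints were imposed, so $\nu_j\le\lambda_{j+m+1}$. After the lowest eigenvalue of each piece is deleted, the $j$th remaining one is at most $\nu_{j+m}\le\lambda_{j+2m+1}$. The constraints also lower the heat kernel pointwise, so the heat contents of the pieces sum to at most $Q_\infty$. For both values of $r$ we conclude that

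$$\sqrt{4\pi Dt}\;(Z-r)\le\sqrt{4\pi Dt}\sum_{n>r}e^{-t\lambda_n}\le Q_\infty\le(1+\eta)Q .\tag{13}$$

This is the upper bound. It remains valid if dark modes are overlooked, because omitting them only lowers $Z$.

The bracket closes as lines are added. For a fixed film with $a\equiv D$ and finitely many wells, choose $t\Lambda=\frac32\ln N$. Weyl's law gives $Z\sim N\sqrt{\pi/(6\ln N)}$, while $\eta^{2/3}=O(1/N)$. The relative width of Eq. (4) is therefore $O(\sqrt{\ln N}/N)$. In particular, the constant $4\pi$ cannot be improved on either side.

The value $r=1$ is also optimal. Take a uniform film with $p_L=-p_0=D\kappa$. Then $\psi\propto e^{-\kappa y}$, $\ell_1\le2/\kappa$, and $\lambda_n=D\kappa^2+D\pi^2(n-1)^2/L^2$ for $n\ge2$. Take $\Lambda=\infty$, and let $\kappa\to\infty$ with $Le^{-tD\kappa^2}$ fixed. Both ends of Eq. (13) tend to this fixed value, so the upper bound is approached for every prescribed $Z>1$.

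Some restriction on the wells is necessary. For $m$ identical wells behind arbitrarily high barriers, $Z$ approaches $m$ at large $t$ while $D_*$ approaches zero. Thus $r$ cannot be less than $m$.

Two further bounds are useful when few lines are resolved or the wells cannot be counted. First, *for every $V$, every pinning and every $a\le D$,*

$$D\ge\lambda_2\,\ell_1^2/27 .\tag{14}$$

To prove it, define $f$ by $f'=\psi^{-1/2}$ and $\int\psi^2f=0$, and put $C=\int\psi^2f^2$. The trial function $\psi f$ gives $\lambda_2C\le\int a\psi^2f'^2\le D\int\psi$. As in Carlson's inequality [14], we apply Hölder's inequality, here in the variable $f$:

$$\int\psi\,dy=\int\psi^{3/2}df\le\Big[\int\psi^{5/2}\Big(1+\frac{f^2}{2C}\Big)df\Big]^{3/5}\Big[\int_{-\infty}^{\infty}\Big(1+\frac{f^2}{2C}\Big)^{-3/2}df\Big]^{2/5}=(27C)^{1/5}.$$

Eliminating $C$ gives Eq. (14). The constant is sharp: the well $-6D\kappa^2\,\mathrm{sech}^2\kappa y$, centered in a thick film, has $\lambda_2\to3D\kappa^2$ and $\ell_1\to3/\kappa$.

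Second, let $\bar\lambda=\sum_n\ell_n\lambda_n/L$ be the distance from the first line to the centroid of the entire absorption. *For $a\equiv D$, every $V$ and any finite pinning,*

$$\Big|\sqrt{\lambda_n}-(n-1)\pi\sqrt D/L\Big|\le\sqrt{\bar\lambda}.\tag{15}$$

Indeed, Eq. (8) with $f=1/\psi$ gives the sum rule $L\bar\lambda=h[1]=D\int w^2$. For $n\ge2$ put $k=\sqrt{\lambda_n/D}$, and introduce a Prüfer angle by $\psi_n=\rho\cos\theta$, $\varphi_n=-k\rho\sin\theta$. Then $\theta'=k+w\sin2\theta$. Since $\varphi_n$ vanishes at the surfaces and $\psi_n$ has $n-1$ nodes, $\theta$ advances by $(n-1)\pi$. Hence $|kL-(n-1)\pi|\le\int|w|\le L\sqrt{\bar\lambda/D}$, which is Eq. (15).

The need to count dark modes in the lower bound cannot be removed. In a mirror-symmetric film the antisymmetric modes are dark. The symmetric ones are the modes of the half film with a free surface at the midplane. Stretching that half by a factor of two produces a film of thickness $L$ and stiffness $4D$ with exactly the same absorption. If a film is known to be symmetric, Eq. (4) should be applied to its half, with $\ell_n/2$ and $L/2$.

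This ambiguity affects Ref. [1], where the quoted wavelengths correspond to Kittel numbers $1,3,\dots,9$. As a worked example, take the ideal spectrum of that fit:

$$\lambda_n=\epsilon\,[(2n-1)^2-1],\qquad\ell_n=\frac{8L}{\pi^2(2n-1)^2},\qquad n=1,\dots,5 .$$

Here $\epsilon=\pi^2D_K/L^2$, and $D_K=47$ meV Å$^2$ is the fitted value. With $\Lambda=80\epsilon$ and $t=0.06/\epsilon$, Eq. (3) gives $Q=0.875L$, $Z=1.879$, $\eta=0.0094$ and $D_*=2.84D_K$.

If these five lines are all the modes in the window, Eq. (4) gives $D\ge2.47D_K$ for every profile and pinning. For so few lines Eq. (10) is the better upper bound. It gives $D\le5D_K$ when $a\equiv D$ and $\psi_1$ is log-concave. The resulting interval is 116–235 meV Å$^2$. If instead the film is symmetric and only its antisymmetric modes are hidden, the interval is 29–59 meV Å$^2$.

Neutron scattering gives about 150 meV Å$^2$ for La$_{0.7}$Ba$_{0.3}$MnO$_3$ [15], and 170–190 meV Å$^2$ for the strontium analogue (see [4]). These values lie in the first interval. The example is not a redetermination, because Ref. [1] reports only approximate relative intensities. It does show that thickness is not the only source of error.

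Finally, both ends of Eq. (4) are monotone in $Q$, $Z$ and $L$, so experimental error intervals carry through directly. The thickness enters only through the small parameter $\eta$. The price is an absolute calibration of the intensities, whose relative error is doubled in $D$. The bounds apply at each temperature separately. They can therefore test the $T^{5/2}$ law of Ref. [1] even when the pinning and internal field change with temperature.

To summarize, the stiffness of a film equals $Q^2/4\pi tZ^2$ to within the explicit factors of Eq. (4). Once the modes are counted, the lower bound holds for any internal field and pinning, and allows degraded layers. For uniform exchange and magnetization, a bound on the number of wells gives a matching upper bound.
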